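\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conj}[thrm]{Conjecture}
\newtheorem{lma}[thrm]{Lemma}
\newtheorem{propn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\gl}{\operatorname{GL}_2^+(\mathbb{Q})}
\newcommand{\glr}{\operatorname{GL}_2^+(\mathbb{R})}
\newcommand{\slr}{\operatorname{SL}_2(\mathbb{R})}
\newcommand{\slz}{\operatorname{SL}_2(\mathbb{Z})}
\newcommand{\uh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\suq}{\subseteq}
\newcommand{\td}{\operatorname{td}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ul}[1]{{}^*#1}
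\newcommand{\bx}{\mathbf{x}}
\newcommand{\JC}[1]{\langle\langle #1\rangle\rangle}

\title{Modular Mordell-Lang and Zilber-Pink Statements with Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pila has proposed conjectures of Andr\'e-Oort and Zilber-Pink type for the map $(j,j',j'')$. Spence proved the first for quadratic points satisfying a transcendence condition. We extend Spence's theorem in two ways. First, we prove a Mordell-Lang theorem with derivatives: the variety may be defined over $\C$, and the coordinates may also lie in finitely many arbitrary Hecke orbits, about which no transcendence is assumed. Second, we prove the Zilber-Pink conjecture with derivatives at all points where the isogenies between algebraic non-CM coordinates have degree polynomial in the degree of their field of definition. This includes all points of bounded height. In both results the quadratic coordinates are subject to Spence's condition, which a recent theorem on CM periods removes. The full Zilber-Pink conjecture with derivatives remains open, but is reduced to an isogeny bound in which derivatives do not appear.
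\end{abstract}

\section{Introduction}
The modular Andr\'e-Oort and Mordell-Lang theorems describe how an algebraic variety can meet certain countable sets of values of the modular function $j:\uh\to\C$. To state them, say that $g\in\gl$ has \emph{level} $N$ if it is a multiple of a primitive integer matrix of determinant $N$. Then $\Phi_N(j(\tau),j(g\tau))=0$, where $\Phi_N$ is the modular polynomial. Two numbers related by some $\Phi_N$ are \emph{isogenous}, and the values of $j$ at quadratic points are \emph{singular moduli}.

\begin{defn}\label{defn:special}
Let $U\suq\uh$ be finite, and let $\Lambda_U$ be the union of $\gl\cdot U$ and the set of quadratic points. A subvariety $G\suq\uh^n$ is \emph{$U$-special} if, for some partition $S_0\cup\dots\cup S_m$ of $\{1,\dots,n\}$ in which only $S_0$ may be empty, it is defined by equations
\[\tau_i=q_i\quad(i\in S_0),\qquad \tau_i=g_i\tau_{\min S_l}\quad (l\geq1,\ i\in S_l,\ i\neq\min S_l),\]
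with $q_i\in\Lambda_U$ and $g_i\in\gl$. When $U=\emptyset$ we call $G$ \emph{special}.
\end{defn}
Only the orbits of the points of $U$ matter. So we always assume that these points lie in distinct $\gl$-orbits, belong to the standard closed fundamental domain $\mathbb F$, and are not zeros of $j'$. Functions on $\uh$ are applied to tuples coordinatewise.

\begin{thrm}[Pila \cite{Pila2011,Pila2014}, Habegger-Pila \cite{HP2012}]
A variety $V\suq\C^n$ contains only finitely many maximal subvarieties of the form $j(G)$ with $G$ $U$-special.
\end{thrm}
This is Andr\'e-Oort when $U=\emptyset$ and Mordell-Lang in general. Both are instances of the modular Zilber-Pink conjecture, which Habegger and Pila \cite{HP2016} reduced to a lower bound for Galois orbits. That conjecture is open, although Papas \cite{Papas2026} has recently proved it for curves in $\C^3$. Our subject is the analogous theory for
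\[J=(j,j',j''):\uh\to\C^3 .\]

\subsection{Special sets for $J$}
For an algebraically closed field $K\suq\C$ and $G\suq\uh^n$, let $\JC{G}_K$ be the smallest variety over $K$ containing $J(G)$. We drop the subscript when $K=\Qb$. A component $X$ of an intersection $V\cap S$ in $\C^{3n}$ is \emph{atypical} if
\[\dim X>\dim V+\dim S-3n.\]
A collection of subsets of $\uh^n$ is \emph{$\slz$-finite} if it consists of finitely many $\slz^n$-orbits. The following conjecture comes from unpublished notes of Pila; see \cite[Conjecture 4.12]{Aslanyan2024}.

\begin{conj}[Pila, ``Modular Zilber-Pink with Derivatives'']\label{conj:ZP}
Let $V\subsetneq\C^{3n}$ be an irreducible variety. There is an $\slz$-finite collection of proper special subvarieties of $\uh^n$ which covers every $\tau$ such that $J(\tau)$ lies in an atypical component of $V\cap\JC{G}$ for some special $G$.
\end{conj}

The case $\JC{G}\suq V$ is Pila's Andr\'e-Oort conjecture with derivatives. Spence proved that case under a transcendence condition, which we state in the generality we need. A \emph{coefficient field} for $U$ is an algebraically closed field $K\suq\C$ of finite transcendence degree containing $u$ and the coordinates of $J(u)$ for all $u\in U$.

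\begin{defn}
Let $G$ be $U$-special. Consider the $\gl$-orbits which contain a constant coordinate of $G$ but no point of $U$, and choose representatives $\sigma_1,\dots,\sigma_k$ for them with $j'(\sigma_l)\neq0$. We call $G$ \emph{$j'$-generic over $K$} if $j'(\sigma_1),\dots,j'(\sigma_k)$ are algebraically independent over $K$.
\end{defn}
The choice of representatives is immaterial (see Section 2). A point of $\Lambda_U^n$ is regarded as a $U$-special variety.

\begin{thrm}[Spence \cite{Spence2017}]\label{thrm:Spence}
Let $V\subsetneq\C^{3n}$ be defined over $\Qb$. The quadratic points of $J^{-1}(V)$ that are $j'$-generic over $\Qb$ are covered by an $\slz$-finite collection of proper special subvarieties.
\end{thrm}

Spence conjectured that the condition always holds:
\begin{quote}
(CM)\quad If $\sigma_1,\dots,\sigma_k\in\uh$ lie in distinct quadratic fields and are not zeros of $j'$, then $j'(\sigma_1),\dots,j'(\sigma_k)$ are algebraically independent over $\Qb$.
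\end{quote}
This now follows from a theorem on CM periods in the OpenAI Lean library of December 2026, recorded in \cite[Input 3.1]{Xiang2026}. To a finite product $\prod\Gamma(x)^{n_x}$, with $x\in\Q\setminus\mathbb Z$, attach the function $v\mapsto\sum n_x(1-\{vx\})$ on $\widehat{\mathbb Z}^\times$. By that theorem, products whose functions are $\Q$-linearly independent are algebraically independent. Let $\Q(\sigma)$ have discriminant $-D$ and character $\chi$. By the Chowla-Selberg formula \cite{Gross1978}, a nonzero $j'(\sigma)$ is an algebraic multiple of a positive rational power of $\prod_{0<a<D}\Gamma(a/D)^{\chi(a)}$. The function attached to this product is a nonzero multiple of $\chi$, and (CM) follows. Since the cited theorem is very recent, we use (CM) only where we say so.

Beyond the Andr\'e-Oort case, the closest earlier work is that of Aslanyan \cite{Aslanyan2022}. He proved functional and weak forms of Conjecture \ref{conj:ZP}, which concern components without constant coordinates.

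\subsection{Results}
\begin{defn}
Let $c\geq1$. A point $x\in\C^n$ is \emph{$c$-tame} if
\[N\leq c\,[\Q(x_i,x_k):\Q]^c\]
whenever $x_i,x_k$ are algebraic numbers, not singular moduli, and $\Phi_N(x_i,x_k)=0$.
\end{defn}
Nothing is required of transcendental coordinates or of singular moduli. Write $P=\C\times\C^\times\times\C$, and let $\pr:\C^{3n}\to\C^n$ be the projection to the $j$-coordinates. Here is our main theorem.

\begin{thrm}\label{thrm:main}
Let $K$ be a coefficient field for $U$, let $V\suq\C^{3n}$ be any complex variety and let $c\geq1$. There is an $\slz$-finite collection $\sigma(V)$ of proper $U$-special subvarieties of $\uh^n$ such that the following holds.

Let $G$ be $U$-special and $j'$-generic over $K$, and let $p\in P^n\cup J(\uh^n)$ lie in an atypical component of $V\cap\JC{G}_K$. If $\pr(p)$ is $c$-tame, then $\pr(p)\in j(H)$ for some $H\in\sigma(V)$.

Moreover, given a finitely generated field $F\suq\C$ and an integer $D$, a single collection serves for all $V$ defined by polynomials of degree at most $D$ over an extension of $F$ of degree at most $D$.
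\end{thrm}
If $p=J(\tau)$, the conclusion says that $\tau$ lies in a member of $\sigma(V)$. In the first corollary, tameness is automatic.

\begin{cor}[Modular Mordell-Lang with Derivatives]\label{cor:ML}
Let $V\subsetneq\C^{3n}$ be any complex variety and $U\suq\uh$ any finite set. Each of the following sets is covered by an $\slz$-finite collection of proper $U$-special subvarieties.
\begin{enumerate}
\item[(a)] The points of $J^{-1}(V)$ with all coordinates in $\gl\cdot U$.
\item[(b)] More generally, the points of $J^{-1}(V)\cap\Lambda_U^n$ that are $j'$-generic over $K$, where $K$ is a fixed coefficient field over which $V$ is defined.
\item[(c)] Using \textup{(CM)}, the whole of $J^{-1}(V)\cap\Lambda_U^n$.
\end{enumerate}
\end{cor}
Theorem \ref{thrm:Spence} is the case $U=\emptyset$, $K=\Qb$ of (b). Part (a) holds whatever algebraic relations there may be among the numbers $u$, $J(u)$ and the coefficients of $V$.

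\begin{cor}\label{cor:ZP}
The conclusion of Conjecture \ref{conj:ZP} holds in the following cases.
\begin{enumerate}
\item[(a)] For every $V$ and every bound $h_0$, if we restrict to those $\tau$ for which each $j(\tau_i)$ is transcendental, a singular modulus, or algebraic of height at most $h_0$. Here $G$ ranges over the special varieties that are $j'$-generic over $\Qb$, which by \textup{(CM)} are all of them.
\item[(b)] In full, if $\pr(V)$ lies in an irreducible curve each of whose projections to two coordinates is a point, is not defined over $\Qb$, or has coordinate functions of different degrees.
\item[(c)] In full for every $V$, using \textup{(CM)}, if there is a $c$ such that $N\leq c\,d^c$ whenever $Y_0(N)$ has a non-CM point of degree $d$ over $\Q$.
\end{enumerate}
\end{cor}
We do not prove Conjecture \ref{conj:ZP} in general, and the hypothesis of (c) is not known. Removing tameness from Theorem \ref{thrm:main} would settle the modular Zilber-Pink conjecture without derivatives as well.

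The proof is modelled on the o-minimal argument of \cite{HP2016}. The difficulty, identified in \cite{Spence2017}, is that automorphy factors are not preserved by Galois conjugation and can be arbitrarily large. Following Spence, we treat them as parameters. What remains is the set of first and second derivatives of the modular correspondences through a point, and this does transform correctly under Galois conjugation. The heart of the paper is a Schanuel-type inequality for these derivatives along a sequence of points (Theorem \ref{thrm:core}).

Section 2 sets up these derivatives and the functional transcendence we need. Section 3 proves the inequality by point-counting, and Section 4 deduces the results above. In Section 5 we sharpen Corollary \ref{cor:ML} to an exact description of the solutions, and in Section 6 we make it uniform.

\section{Ax-Schanuel}
\subsection{Technicalities}
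We regard $p=(x,x',x'')\in P$ as a 2-jet. If $f$ is a holomorphic germ at $x$ with $f'(x)\neq0$, put
\[[f]=(f'(x),f''(x)),\qquad f_*p=\bigl(f(x),\,f'(x)x',\,f''(x)x'^2+f'(x)x''\bigr).\]
The group $B=\C^\times\times\C$ of 2-jets of reparametrisations acts by $p\cdot(\alpha,\beta)=(x,\alpha x',\alpha^2x''+\beta x')$. We will often use the following observation. In a relation
\[f_*p=q\cdot r\qquad(p,q\in P,\ r\in B),\]
each of $[f]$, $r$ and the last two coordinates of $q$ is a regular function, defined over $\Q$, of the remaining data. Similarly $[f_1\circ f_2]$ and $[f_1^{-1}]$ are regular functions of $[f_1]$ and $[f_2]$.

Let $Y=\C\setminus\{0,1728\}$, so that $j'(\tau)\neq0$ exactly when $j(\tau)\in Y$. Let $g\in\glr$ and suppose that $x=j(\tau)$ and $y=j(g\tau)$ lie in $Y$. There is a unique germ $f=f_{g,\tau}$ at $x$ with $f\circ j=j\circ g$ near $\tau$. The chain rule gives
\begin{equation}\label{eqn:chain}
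f_*J(\tau)=J(g\tau)\cdot\bigl(g'(\tau),g''(\tau)\bigr).
\end{equation}
If $g\in\gl$ has level $N$, we call $f$ a \emph{modular germ of level $N$ from $x$ to $y$}. Composites and inverses of modular germs are modular.

In the coordinate $t=(z-\tau)/(z-\bar\tau)$, the value of $(d^2j/dt^2)/(dj/dt)^2$ at $t=0$ is
\begin{equation}\label{eqn:psi}
\psi(x)=\frac{j''(\tau)}{j'(\tau)^2}+\frac{2}{(\tau-\bar\tau)\,j'(\tau)}.
\end{equation}
Moving $\tau$ by an element of $\slz$ only rescales $t$, so this depends only on $x=j(\tau)\in Y$. It is a variant of the almost holomorphic function studied by Masser \cite{Masser1975} and Spence \cite{Spence2016}, to whom part (d) below is due.

\begin{lma}\label{lma:germs}
Let $x\in Y$, and let $\theta$ be a field automorphism of $\C$.
\begin{enumerate}
\item[(a)] Acting on Taylor coefficients, $\theta$ takes modular germs of level $N$ from $x$ to $y$ to modular germs of level $N$ from $\theta x$ to $\theta y$.
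\item[(b)] If $x$ is not a singular modulus, the only modular germ from $x$ to $x$ is the identity.
\item[(c)] If $x$ is a singular modulus, every modular germ $f$ from $x$ to $x$ has $[f]=(\mu,(\mu^2-\mu)\psi(x))$ with $[\Q(\mu):\Q]\leq2$. Some such germ has $\mu\neq0,1$.
\item[(d)] If $x$ is a singular modulus, then $\psi(\theta x)=\theta\psi(x)$. In particular $\psi(x)\in\Q(x)$.
\end{enumerate}
\end{lma}
\begin{proof}
Up to sign, $\Phi_N(j(z),T)=\prod_g(T-j(gz))$, where $g$ runs over finitely many matrices of level $N$. So the roots of $\Phi_N(X,T)$ in $\C[[X-x]]$ are exactly the germs $f$ with $f\circ j=j\circ g$ for such a $g$. As $\Phi_N$ has rational coefficients, (a) follows.

A modular germ from $x=j(\tau)$ to itself comes from some $g\in\gl$ fixing $\tau$. A nonscalar such $g$ exists exactly when $\tau$ is quadratic, which gives (b). Since $g$ also fixes $\bar\tau$, it acts by $t\mapsto\mu t$, where $\mu=g'(\tau)\in\Q(\tau)^\times$, and $\mu=1$ only for scalar $g$. Differentiating $f(j(t))=j(\mu t)$ twice gives (c). For (d), apply (a) and (c) to a germ with $\mu\neq1$.
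\end{proof}

The roots of $\Phi_N(X,T)$ just described are finite in number, so their coefficients are algebraic over $\Q(x)$. Hence, if $j'(\tau)\neq0$ and $g\in\gl$, then $J(g\tau)$ is algebraic over $\Q(\tau,J(\tau))$. If moreover $\tau$ is quadratic, then $j'(g\tau)/j'(\tau)\in\Qb$, and $j''(\tau)\in\Qb(j'(\tau))$ by (\ref{eqn:psi}).

\subsection{Ax-Schanuel for sequences}
\begin{thrm}[Pila-Tsimerman {\cite[Theorem 1.3]{PT2016}}]\label{thrm:AS}
Let $(M,\partial)$ be a differential field of characteristic zero with constant field $C$. For $1\leq i\leq r$, where $r\geq 1$, let $z_i,j_i,j_i',j_i'',j_i'''\in M^\times$ satisfy
\[\partial j_i=j_i'\,\partial z_i,\qquad\partial j_i'=j_i''\,\partial z_i,\qquad\partial j_i''=j_i'''\,\partial z_i,\]
together with the third order differential equation of $j$. If no $j_i$ lies in $C$, and $\Phi_N(j_i,j_k)\neq0$ for all $N$ and all $i\neq k$, then the elements $z_i,j_i,j_i',j_i''$ generate a field of transcendence degree at least $3r+1$ over $C$.
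\end{thrm}

We will apply this in an ultrapower. This takes the place of the compactness arguments that make Ax-Schanuel uniform in \cite{PT2016,Aslanyan2022}.

Fix a nonprincipal ultrafilter on $\mathbb N$; ``almost all $\nu$'' refers to it. The ultrapower of a field $F$ is written $\ul F$, and the class of a sequence $(a_\nu)$ is written $\mathbf a$. Thus $\mathbf a\in\ul\C$ is algebraic over $\ul F$ exactly when $[F(a_\nu):F]$ is bounded for almost all $\nu$. Data with finitely many possible values are tacitly taken to be independent of $\nu$. We write $\td$ for transcendence degree.

Let $\mathcal M$ be the field of meromorphic germs at $0\in\C$, in a variable $s$. Then $\ul{\mathcal M}$ is a differential field with constant field $\ul\C$. Let $\tau_{\nu,1},\dots,\tau_{\nu,r}$ be nonconstant holomorphic germs with values in $\uh$. Suppose that, for each $N$ and $i\neq k$, we have $\Phi_N(j(\tau_{\nu,i}),j(\tau_{\nu,k}))\neq0$ for almost all $\nu$. Then Theorem \ref{thrm:AS} gives
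\begin{equation}\label{eqn:AS}
\td\bigl(\boldsymbol\tau,J(\boldsymbol\tau)/\ul\C\bigr)\geq3r+1 .
\end{equation}

\section{Point-Counting}
In this section $F\suq\C$ is a finitely generated field containing $j(U)$, and $\overline F$ is its algebraic closure in $\C$. We use the points $u\in U$ as extra indices, writing $\tau_u=u$ and $x_u=j(u)$, and we call the $x_u$ \emph{anchors}.

We need the isogeny estimate of Masser and W\"ustholz \cite{MW1990}, in the form of \cite[Th\'eor\`eme 1.4]{GR2014}. If $a,b\in\Qb$ are isogenous and $d=[\Q(a,b):\Q]$, then the least $N$ with $\Phi_N(a,b)=0$ satisfies
\begin{equation}\label{eqn:MW}
N\ll d^2\max\{1,h(a),\log d\}^2,
\end{equation}
where $h$ is the logarithmic Weil height. If $a$ is not a singular modulus, there is only one such $N$.

For $x\in Y^n$, let $\Delta(x)$ be the largest of the following numbers: the absolute discriminants of the singular moduli among the $x_i$, and, for each isogenous pair $x_b,x_i$ with $b\in\{1,\dots,n\}\cup U$ and $1\leq i\leq n$, the least level of a modular germ from $x_b$ to $x_i$.

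\begin{lma}\label{lma:galois}
There is $C_1=C_1(F,U,c)$ such that every $c$-tame $x\in(Y\cap\overline F)^n$ satisfies
\[\Delta(x)\leq C_1[F(x):F]^{C_1}.\]
\end{lma}
\begin{proof}
Put $d=[F(x):F]$ and let $t_1,\dots,t_e$ be a transcendence basis of $F$. Then $F(x)$ has degree $O(d)$ over $\Q(t_1,\dots,t_e)$, so every number field inside it has degree $O(d)$.

Siegel's class number bound \cite{Siegel1935} now bounds the discriminants polynomially in $d$. Two points of $\mathbb F$ in the same quadratic field are related by a rational affine map whose height is polynomial in their discriminants. This deals with pairs of singular moduli. For other algebraic pairs, use tameness if both are coordinates and (\ref{eqn:MW}) if one is an anchor.

For transcendental pairs we use gonality, as in \cite{Pila2017}. Let $a,b\in F(x)$ be transcendental with $\Phi_N(a,b)=0$. Take a minimal subset of the $t_l$ over which $a$ is algebraic, and let $t_i$ belong to it. By exchange, $a$ is not in the algebraic closure $k$ of $\Q(t_l:l\neq i)$. So $k(t_i,a,b)$ is the function field of a curve over $k$ of gonality $O(d)$ which dominates $X_0(N)$. Hence $X_0(N)$ has gonality $O(d)$. Its gonality is at least $7N/800$ by Abramovich \cite{Abramovich1996}, so $N\ll d$.
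\end{proof}

``Definable'' means definable in $\R_{\mathrm{an,exp}}$. This structure is o-minimal, has analytic cell decomposition \cite{DM1994}, and defines the restriction of $J$ to $\mathbb F$. The next lemma is a variant of \cite[Corollary 7.2]{HP2016} in which we keep track of a degree.

\begin{lma}\label{lma:count}
Let $Z_a\suq\R^m\times\R^k$ be a definable family and $\epsilon>0$. There is $C_2$ with the following property. Let $T\geq1$, and let $\Sigma\suq Z_a$ consist of points $(y,z)$ for which the coordinates of $y$ have degree at most $2$ and multiplicative height at most $T$. Suppose that $z$ takes more than $C_2T^\epsilon$ values on $\Sigma$.

Then there is $(y_0,z_0)\in\Sigma$ such that, for every neighbourhood $O$ of $z_0$, the set $Z_a$ contains a real analytic germ $(y(s),z(s))$ with $z(0)\in O$ and $z$ nonconstant, in which each coordinate $y_i(s)$ satisfies a nonzero polynomial relation with $s$ of degree at most $C_2$.
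\end{lma}
\begin{proof}
We may assume that the total space of the family is an analytic cell. If its fibres over the pairs $(a,y)$ have positive dimension, keep $y$ constant and move $z$. Otherwise $Z_a$ is the graph of an analytic map $\zeta$ on a cell $Z_a'$.

By Pila's form of the Pila-Wilkie theorem \cite[Theorem 3.6]{Pila2011}, the points $y$ in question lie in $O(T^\epsilon)$ blocks contained in $Z'_a$, uniformly in $a$, and these blocks come from finitely many definable families of blocks. A block is a connected definable $C^1$ manifold, of dimension $e$ say, contained in a semialgebraic set of dimension $e$. So any $e+1$ coordinates satisfy a nonzero polynomial relation on it.

The degree of such a relation can be bounded throughout a definable family of blocks. Indeed, decompose the family into analytic cells. On a fibre of one cell, the existence of a relation of degree at most $D$ amounts to the vanishing of a generalised Vandermonde determinant on a power of that fibre. By Baire's theorem this holds, for some $D$, over a somewhere dense subset of the base of the cell. By analytic continuation it holds over the whole base. Now multiply the relations coming from the different cells.

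If $C_2$ is large, $\zeta$ is nonconstant on a block $A$ containing some $y_0$ with $(y_0,z_0)\in\Sigma$. As $A$ is connected, the set $\{\zeta=z_0\}$ has a boundary point in $A$. On a small definable neighbourhood $A_1$ of this point in $A$, the map $\zeta$ takes infinitely many values, all in $O$. The analytic cells of dimension $e$ in a decomposition of $A_1$ are finite in number and have dense union. So $\zeta$ is nonconstant on one of them.

Choose a point of that cell at which $d\zeta\neq0$ and some $e$ coordinates $v$ form a chart. Each other coordinate satisfies a relation $Q_i(v,y_i)=0$ of bounded degree. After moving the point slightly, no $Q_i(v,\cdot)$ vanishes identically there. Let $v$ move linearly with $s$ in a direction on which $d\zeta\neq0$. This gives the required germ.
\end{proof}

We can now formulate the central inequality. The coordinates of $x\in Y^n$ fall into isogeny classes. Call a class \emph{anchored} if its members are isogenous to an anchor, \emph{CM} if it is not anchored and consists of singular moduli, and \emph{plain} otherwise. Give these three kinds the weights $0$, $1$ and $3$ respectively, and let $w(x)$ be the sum of the weights of the classes.

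\begin{defn}
A tuple $\bx\in(\ul\C)^n$ is \emph{free} if no $\bx_i$ equals an element of $j(\Lambda_U)$, and $\Phi_N(\bx_i,\bx_k)\neq0$ for all $N\in\mathbb N$ and $i\neq k$. In particular $x_\nu\in Y^n$ for almost all $\nu$.

For free $\bx$, let $\E(\bx)$ be the algebraic closure in $\ul\C$ of the field generated over $\ul F$ by:
\begin{itemize}
\item the $\bx_i$;
\item the $\psi(\bx_i)$, for those $i$ such that the $x_{\nu,i}$ are singular moduli;
\item the $[\mathbf f]$, for all sequences of modular germs $f_\nu$ from a coordinate of $x_\nu$, or an anchor, to a coordinate of $x_\nu$.
\end{itemize}
\end{defn}
Freeness allows the $x_\nu$ to satisfy modular relations, provided that their levels tend to infinity. The classes and the weight $w(\bx)$ of $\bx$ are by definition those of almost all $x_\nu$.

\begin{lma}\label{lma:gens}
Choose a root for each class: the anchor if the class is anchored, and any member otherwise. Choose modular germs $\mathbf f_i$ to each coordinate from the root of its class. Then $\E(\bx)$ is algebraic over the field generated over $\ul F$ by $\bx$, the $[\mathbf f_i]$, and the values of $\psi$ at the roots of the CM classes.
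\end{lma}
\begin{proof}
Every germ in the definition has the form $f_k\circ e\circ f_i^{-1}$ or $f_k\circ e$, where $e$ is a modular germ from a root to itself. By Lemma \ref{lma:germs}, $[\mathbf e]$ is algebraic over the stated field; note that $\psi(x_u)\in F$ when $x_u$ is a singular modulus. Finally, $\psi(\bx_i)$ is recovered by applying Lemma \ref{lma:germs}(c) to $f_i\circ e\circ f_i^{-1}$, with $e$ chosen so that $\mu\neq1$.
\end{proof}

\begin{thrm}\label{thrm:core}
Let $x_\nu\in\overline F^n$ be $c$-tame points, and suppose that $\bx$ is free. Then
\[\td\bigl(\E(\bx)/\ul F\bigr)\geq3n-w(\bx).\]
\end{thrm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. There is nothing to prove if $w(\bx)=3n$. Otherwise some class is anchored, is CM, or contains two coordinates. By freeness, $\Delta_\nu=\Delta(x_\nu)$ then tends to infinity along the ultrafilter.

\medskip\noindent\emph{Step 1: equations.}
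Let $\mathcal Q$ be the set of $i$ for which $x_{\nu,i}$ is a singular modulus. Let $\mathcal P$ be the set of pairs $(b,i)$, with $b\in\{1,\dots,n\}\cup U$, $1\leq i\leq n$ and $b\neq i$, for which $x_{\nu,b}$ and $x_{\nu,i}$ are isogenous. For each such pair choose a modular germ $f_{\nu,b,i}$ of least level, and put
\[\xi_\nu=\bigl(x_\nu,\ (\psi(x_{\nu,i}))_{i\in\mathcal Q},\ ([f_{\nu,b,i}])_{(b,i)\in\mathcal P}\bigr).\]
For $I\suq\{1,\dots,n\}$, the subscript $I$ selects the entries involving only indices in $I\cup U$. By Lemma \ref{lma:gens}, $\E(\bx_I)$ is the algebraic closure of $\ul F(\boldsymbol\xi_I)$. Put
\[e_I=\td\bigl(\boldsymbol\xi/\ul F(\boldsymbol\xi_I)\bigr)=\td\bigl(\E(\bx)/\E(\bx_I)\bigr).\]

There is a finite system $\mathbf W$ of polynomial equations and inequations over $\ul F$, satisfied by $\boldsymbol\xi$, such that every solution $\eta$ in every extension field satisfies
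\begin{equation}\label{eqn:W}
\td\bigl(\eta/\ul F(\eta_I)\bigr)\leq e_I\qquad\text{for all }I.
\end{equation}
To get it, choose for each $I$ a transcendence basis over $\ul F(\boldsymbol\xi_I)$ among the entries of $\boldsymbol\xi$. For each entry, include an equation making it algebraic over this basis and $\boldsymbol\xi_I$, and require the leading coefficient to be nonzero. The system $\mathbf W$ is represented by systems $W_\nu$ over $F$ of bounded size, and $\xi_\nu$ satisfies $W_\nu$ for almost all $\nu$.

\medskip\noindent\emph{Step 2: counting.}
Let $Z_\nu$ be the set of pairs
\[y=\bigl((g_{b,i})_{(b,i)\in\mathcal P},\ (\operatorname{Re}\tau_i,\operatorname{Im}\tau_i)_{i\in\mathcal Q}\bigr),\qquad z=(\tau_1,\dots,\tau_n),\]
such that $z\in\mathbb F^n$, $j(z)\in Y^n$, $g_{b,i}\in\glr$, $g_{b,i}\tau_b=\tau_i$, and the tuple
\[\eta(y,z)=\bigl(j(z),\ (\psi(j(\tau_i)))_{i\in\mathcal Q},\ ([f_{g_{b,i},\tau_b}])_{(b,i)\in\mathcal P}\bigr)\]
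satisfies $W_\nu$. By (\ref{eqn:chain}) and (\ref{eqn:psi}), the $Z_\nu$ are fibres of one definable family.

If $\theta$ is an automorphism of $\C$ over $F$, then $\theta\xi_\nu$ satisfies $W_\nu$. By Lemma \ref{lma:germs} it equals $\eta(y,z)$ for a point of $Z_\nu$ with $j(z)=\theta x_\nu$, in which the $g_{b,i}$ are integer matrices of determinant at most $\Delta_\nu$. For $i\in\mathcal Q$, the point $\tau_i$ is quadratic of absolute discriminant at most $\Delta_\nu$.

The coordinates of $y$ have height $O(\Delta_\nu^2)$. This is clear for the quadratic points. Suppose that $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ is integral of determinant $N$, with $\tau,g\tau\in\mathbb F$. If $\gamma=0$, then $\alpha\delta=N$ and $\beta=\delta\operatorname{Re}g\tau-\alpha\operatorname{Re}\tau$. If $\gamma\neq0$, then $(\gamma\tau+\delta)(\alpha-\gamma g\tau)=N$ and both factors have modulus at least $|\gamma|\sqrt3/2$, so $\alpha,\gamma,\delta\ll N$ and $\beta\ll N^2$. In both cases the entries are $O(N^2)$.

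By Lemma \ref{lma:galois}, we obtain at least $(\Delta_\nu/C_1)^{1/C_1}$ values of $z$. So Lemma \ref{lma:count}, with $\epsilon=1/(4C_1)$, gives a germ $(y_\nu(s),z_\nu(s))$ in $Z_\nu$ for almost all $\nu$. We can take $j(z_\nu(0))$ as close as we like to a conjugate of $x_\nu$. We take it so close that each inequation $\Phi_N(X_i,X_k)\neq0$ with $N\leq\nu$ that holds at $x_\nu$ also holds at $j(z_\nu(0))$.

\medskip\noindent\emph{Step 3: transcendence degrees.}
Real analytic germs extend holomorphically, so the entries of $y_\nu(s)$, $z_\nu(s)$ and $\eta(y_\nu(s),z_\nu(s))$ belong to $\mathcal M$. Their classes $\mathbf y$, $\boldsymbol\tau$ and $\boldsymbol\eta$ are tuples in $\ul{\mathcal M}$, and $\boldsymbol\eta$ satisfies $\mathbf W$. Let $I$ be the set of $i$ for which $\boldsymbol\tau_i$ is constant. Then $r=n-|I|\geq1$.

Put $L=\ul\C(\mathbf y)$. The degree bound in Lemma \ref{lma:count} shows that $L$ is algebraic over $\ul\C(s)$, so $\td(L/\ul\C)\leq1$. By (\ref{eqn:chain}), the entries of $\boldsymbol\eta_I$ lie in $L$. So by (\ref{eqn:W}) the field $L'=L(\boldsymbol\eta)$ satisfies
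\[\td(L'/\ul\C)\leq1+e_I.\]

Now adjoin all the $\boldsymbol\tau_i$ and $J(\boldsymbol\tau_i)$ to $L'$, one class of $\bx$ at a time. If $(b,i)\in\mathcal P$, then (\ref{eqn:chain}) shows that $\boldsymbol\tau_i$ and $J(\boldsymbol\tau_i)$ lie in $L'(\boldsymbol\tau_b,J(\boldsymbol\tau_b))$. So a class that is anchored or meets $I$ contributes nothing. For any other class it is enough to adjoin $\boldsymbol\tau_b$, $j'(\boldsymbol\tau_b)$ and $j''(\boldsymbol\tau_b)$ for one member $b$, which contributes at most $3$. If the class is CM, then $\boldsymbol\tau_b\in L$, and $j''(\boldsymbol\tau_b)\in L'(j'(\boldsymbol\tau_b))$ by (\ref{eqn:psi}), so the contribution is at most $1$. Altogether,
\[\td\bigl(\boldsymbol\tau,J(\boldsymbol\tau)/\ul\C\bigr)\leq1+e_I+w(\bx)-w(\bx_I).\]

By freeness and our choice of $z_\nu(0)$, inequality (\ref{eqn:AS}) applies to the $r$ nonconstant coordinates. Hence $e_I\geq3r-w(\bx)+w(\bx_I)$. The inductive hypothesis applies to $\bx_I$ and gives $\td(\E(\bx_I)/\ul F)\geq3|I|-w(\bx_I)$. Adding these two inequalities completes the proof.
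\end{proof}

\section{Assembling the Proof}
We first describe $\JC{G}_K$ in terms of modular germs. Let $G$ be $U$-special, with $j(q_i)\in Y$ for all its constant coordinates. Divide the indices into \emph{parts}. The \emph{moving} parts are the sets $S_1,\dots,S_m$ of Definition \ref{defn:special}. The \emph{constant} parts are obtained by grouping $S_0$ according to the $\gl$-orbit of $q_i$. A constant part is \emph{anchored} if its orbit contains some $u\in U$, and \emph{CM} otherwise. Give anchored, CM and moving parts the weights $0$, $1$ and $3$, and let $w(G)$ be the total.

The \emph{base} of an anchored part is $u$, and the base of any other part is its least index. If $b=b(i)$ is the base of the part containing $i$, then $\tau_i=g_i\tau_b$ on $G$ for some $g_i\in\gl$, with $g_i=1$ if $i=b$. Let $R\suq B^n$ be the set of tuples
\[\bigl(g_i'(z_{b(i)}),g_i''(z_{b(i)})\bigr)_{1\leq i\leq n}.\]
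Here $z_b=\tau_b$ for a constant part, while for a moving part $z_b$ ranges over the complex numbers that are not poles of its $g_i$.

Let $\ell$ be the number of moving parts in which some $g_i$ is not upper triangular. The tuple above depends only on the corresponding $\ell$ variables $z_b$. It leaves every compact subset of $B^n$ as one of these tends to a pole or to infinity. So $R$ is Zariski closed in $B^n$, and it is defined over $K$.

\begin{lma}\label{lma:closure}
Let $S=\JC{G}_K$.
\begin{enumerate}
\item[(a)] If $G$ is $j'$-generic over $K$, then $\dim S\geq w(G)+\ell$.
\item[(b)] Let $p\in S\cap P^n$, write $p_i=(x_i,x_i',x_i'')$ and $p_u=J(u)$, and suppose that $x\in Y^n$. Then there are $r\in R$ and modular germs $f_i$ from $x_{b(i)}$ to $x_i$ with $(f_i)_*p_{b(i)}=p_i\cdot r_i$ for all $i$. If $b$ is the base of a CM part, then
\[\psi(x_b)=\frac{x_b''}{x_b'^2}+\frac{2}{(q_b-\bar q_b)x_b'}.\]
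\end{enumerate}
\end{lma}
\begin{proof}
(a) The dimension of $S$ is the transcendence degree over $K$ of the field of functions on $G$ generated by the components of $J$. The constants $j'(q_b)$, one for each CM part, are algebraically independent over $K$. For a moving part, the field contains $J(\tau_b)$, and by (\ref{eqn:chain}) each $g_i'(\tau_b)$ is algebraic over it. So $\tau_b$ is algebraic over it for $\ell$ of these parts. By Mahler \cite{Mahler1969}, the functions $\tau,j,j',j''$ are algebraically independent over $\C$. Distinct moving parts involve separate variables, so they contribute at least $3m+\ell$ over the constants.

(b) The last equation is defined over $\Qb$ and holds on $J(G)$, so it holds at $p$. For the first assertion, note that the part of $Y_0(N)$ lying over $Y^2$ is finite over $Y^2$ and \'etale over each factor. Its points are the modular germs $f$ of level $N$, and $[f]$ is a regular function on it.

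Fix the level of $f_i$ to be that of $g_i$. The tuples $(p,f_1,\dots,f_n)$, with $f_i$ going from $x_{b(i)}$ to $x_i$, then form a $K$-variety which is finite over $P^n\cap\pr^{-1}(Y^n)$. On it, the equations $(f_i)_*p_{b(i)}=p_i\cdot r_i$ define $r$ as a regular function. So the set of $p$ for which some choice of germs gives $r\in R$ is closed in $P^n\cap\pr^{-1}(Y^n)$ and defined over $K$. By (\ref{eqn:chain}) it contains $J(\tau)$ for all $\tau\in G$ with $j(\tau)\in Y^n$. These $\tau$ are dense in $G$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
We prove the uniform statement. A point of $J(\uh^n)\setminus P^n$ has a $j$-coordinate equal to $0$ or $1728$, so we need only consider $p\in P^n$. Enlarge $F$ so that it contains $U$ and the coordinates of $J(U)$, and so that $K\suq\overline F$.

Suppose that the theorem fails. There are countably many conditions $X_i=a$, with $a\in j(\Lambda_U)$, and $\Phi_N(X_i,X_k)=0$, with $i\neq k$. Each defines the image of a proper $U$-special variety. So we can find varieties $V_\nu$ and $G_\nu$ as in the statement, atypical components $X_\nu$ of $V_\nu\cap S_\nu$, where $S_\nu=\JC{G_\nu}_K$, and points $p^0_\nu\in X_\nu\cap P^n$, such that $\pr(p^0_\nu)$ is $c$-tame and $\pr(\mathbf p^0)$ is free. The dimensions and the division into parts may be taken independent of $\nu$. Put $e=\dim X_\nu$.

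Fix $t\in\C^e$ with coordinates algebraically independent over $F$, and let $F_1=F(t)$. The variety $X_\nu$ is defined over $\overline F$ and projects dominantly to some $e$ coordinates. So it contains a point $p_\nu$ at which these coordinates equal $t$. This point is generic on $X_\nu$ over $\overline F$ and algebraic over $F_1$. Put $x_\nu=\pr(p_\nu)$.

Since $p^0_\nu$ is a specialisation of $p_\nu$ over $\overline F$, we have $p_\nu\in P^n$, and $\bx$ is free. Also $x_\nu$ is $c$-tame, because its algebraic coordinates agree with those of $\pr(p_\nu^0)$. Theorem \ref{thrm:core}, applied over $F_1$, gives
\begin{equation}\label{eqn:lower}
\td\bigl(\E(\bx)/\ul{F_1}\bigr)\geq3n-w(\bx).
\end{equation}

We now bound the left side from above. The bounds on the equations of $V_\nu$ give $\td(\mathbf p/\ul F)\leq\dim V_\nu$. The tuple $t$ is a subtuple of $\mathbf p$ and remains algebraically independent over $\ul F$, so $\td(\mathbf p/\ul{F_1})\leq\dim V_\nu-e$.

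Take $r_\nu$ and $f_{\nu,i}$ from Lemma \ref{lma:closure}(b). The constant coordinates of $G_\nu$ have degree at most $2$ over $F$, so $\td(\mathbf r/\ul F)\leq\ell$. Hence the algebraic closure $L$ of $\ul{F_1}(\mathbf p,\mathbf r)$ satisfies
\[\td(L/\ul{F_1})\leq\dim V_\nu-e+\ell.\]
By Lemma \ref{lma:closure}(b), $L$ contains $\bx$, the $[\mathbf f_i]$, and $\psi(\bx_b)$ for the base of each CM part.

Each isogeny class of $\bx$ is a union of some number $a$ of moving parts and at most one constant part. To obtain the generators in Lemma \ref{lma:gens}, we adjoin to $L$ the following elements.
\begin{itemize}
\item If the class is anchored or contains a CM part, take as root the anchor or the base of that part. Adjoin $[\mathbf f]$ for a germ from the root to the base of each moving part. This is $2a\leq3a$ elements.
\item If the class is CM and has no constant part, take as root the base of a moving part. Adjoin $\psi$ of the root, and $[\mathbf f]$ for a germ to each other base. This is $2a-1\leq3a-1$ elements.
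\item If the class is plain, do the same without $\psi$. This is $2a-2\leq3a-3$ elements.
\end{itemize}
In each case the right side is the total weight of the parts minus the weight of the class. Using Lemma \ref{lma:closure}(a), we conclude that
\[\td\bigl(\E(\bx)/\ul{F_1}\bigr)\leq\dim V_\nu-e+\ell+w(G_\nu)-w(\bx)\leq\dim V_\nu-e+\dim S_\nu-w(\bx).\]
With (\ref{eqn:lower}), this gives $e\leq\dim V_\nu+\dim S_\nu-3n$, contradicting the atypicality of $X_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ML}]
Let $\tau\in\Lambda_U^n$. Suppose that $j(\tau_i)$ and $j(\tau_k)$ are algebraic, isogenous, and not singular moduli, and let them generate a field of degree $d$. Both are isogenous to the same algebraic anchor, by isogenies of degree $O(d^3)$, according to (\ref{eqn:MW}). So $j(\tau)$ is $c$-tame for some $c$ depending only on $U$.

If $J(\tau)\in V$ and $V$ is defined over $K$, then $\JC{\{\tau\}}_K\suq V$. As $V$ is proper, this is an atypical intersection. Theorem \ref{thrm:main} now gives (b), of which (a) is a special case. The uniformity clause of the theorem carries over for $F\suq K$.

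For (c), choose a quadratic point $\sigma$ with $j'(\sigma)\neq0$ in each imaginary quadratic field, and let $\Omega$ be the set of values $j'(\sigma)$. By (CM), $\Omega$ is algebraically independent. Let $t$ be a transcendence basis of $K$, and take a finite $\Omega_0\suq\Omega$ with $\td(t/\Q(\Omega_0))=\td(t/\Q(\Omega))$. Additivity of transcendence degree shows that $\Omega\setminus\Omega_0$ is algebraically independent over $K(\Omega_0)$. Add to $U$ the orbits corresponding to $\Omega_0$, and replace $K$ by the algebraic closure of $K(\Omega_0)$. This leaves $\Lambda_U$ unchanged and makes every point $j'$-generic, so (b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ZP}]
Apply Theorem \ref{thrm:main} with $U=\emptyset$ and $K=\Qb$. Tameness follows from (\ref{eqn:MW}) in case (a), and is the hypothesis in case (c).

In case (b), we may assume that the curve lies in no $j(H)$ with $H$ proper and special. A plane projection that is a point, or is not defined over $\Qb$, has finitely many algebraic points. On a projection with a constant algebraic coordinate, (\ref{eqn:MW}) applies directly. On any other projection the degrees differ, and Habegger \cite[Theorem 1.1]{Habegger2010} shows that the points satisfying $\Phi_N=0$ have height $O(\log 2N)$. By (\ref{eqn:MW}), all points of the curve are therefore $c$-tame for a single $c$.

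By Andr\'e's theorem \cite{Andre1998}, each plane projection contains finitely many pairs of singular moduli. So, after discarding an $\slz$-finite collection of proper special varieties, we need only consider $G$ with at most one constant coordinate. Such $G$ are $j'$-generic, because a nonzero value of $j'$ at a quadratic point is transcendental (see \cite{Diaz2000}).
\end{proof}

\section{A More Precise Mordell-Lang Statement}
The varieties $H$ produced by Corollary \ref{cor:ML} need not satisfy $J(H)\suq V$. The examples in \cite[Section 5]{Spence2017} show that this cannot be arranged, even for quadratic points. It becomes true if, instead of moving $\tau$, we move the function $j$.

For $H$ as in Definition \ref{defn:special}, let $M_H$ be the connected group of those $h\in\slr^n$ with $h_i=1$ for $i\in S_0$, and $h_i=g_ih_bg_i^{-1}$ for each defining equation $\tau_i=g_i\tau_b$. It acts transitively on $H$. Put
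\[J_h(\tau)=\bigl((j\circ h_i)(\tau_i),\,(j\circ h_i)'(\tau_i),\,(j\circ h_i)''(\tau_i)\bigr)_{1\leq i\leq n}.\]

\begin{thrm}[Precise Modular Mordell-Lang with Derivatives]\label{thrm:precise}
Let $V\suq\C^{3n}$ be defined over a coefficient field $K$ for $U$. There is an $\slz$-finite collection $\sigma(V)$ of $U$-special varieties such that, for $\tau\in\Lambda_U^n$ which is $j'$-generic over $K$, the following are equivalent.
\begin{itemize}
\item $J(\tau)\in V$.
\item For some $H\in\sigma(V)$, we have $\tau\in H$ and $J_h(\tau)\in V$ for all $h\in M_H$.
\end{itemize}
Using \textup{(CM)}, the genericity condition can be omitted.
\end{thrm}
\begin{proof}
The last sentence follows by enlarging $U$ and $K$ as in the proof of Corollary \ref{cor:ML}(c). The second condition implies the first, on taking $h=1$.

Suppose that no collection gives the converse. Enumerate the $\slz^n$-orbits of $U$-special varieties. For each $\nu$ choose a $j'$-generic $\tau_\nu\in\Lambda_U^n\cap J^{-1}(V)$ for which the second condition fails for every $H$ in the first $\nu$ orbits. Put $\bx=j(\boldsymbol\tau)$.

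Let $S_0$ be the set of $i$ for which $\bx_i=j(q_i)$ for a fixed $q_i\in\Lambda_U$. Call two of the remaining indices equivalent if $\Phi_N(\bx_i,\bx_k)=0$ for some $N\in\mathbb N$. Let $b(i)$ be the least index equivalent to $i$, and let $I$ be the set of these least indices. Then $\bx_I$ is free. For $i\notin S_0$ we have $\tau_{\nu,i}=g_{\nu,i}\tau_{\nu,b(i)}$, with $g_{\nu,i}$ of level independent of $\nu$, and $g_{\nu,i}=1$ for $i\in I$. These equations, with the coordinates in $S_0$ held constant, define $U$-special varieties $H_\nu\ni\tau_\nu$ lying in finitely many orbits. So the second condition fails for $H_\nu$, for almost all $\nu$. In particular $I\neq\emptyset$.

Add to $U$ representatives of the orbits of the $q_i$ that it does not already meet, and adjoin their values of $j'$ to $K$, taking the algebraic closure. The $\tau_\nu$ remain $j'$-generic. Choose a finitely generated $F\suq K$ over which $V$ is defined and which contains $U$, the $q_i$ and the $J(q_i)$. For $i\in S_0$ we have $\tau_{\nu,i}\in\slz\cdot q_i$, so $J(\tau_{\nu,i})\in F^3$.

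Fix $\nu$ and drop it from the notation. For $i\notin S_0$, let $f_i$ be the modular germ attached to $g_i$ at $\tau_{b(i)}$, and put $r_i=(g_i'(\tau_{b(i)}),g_i''(\tau_{b(i)}))$. On a neighbourhood of $J(\tau_I)$ in $P^I$, define a holomorphic map $\Psi$ to $\C^{3n}$ by
\[\Psi(p)_i=\bigl((f_i)_*p_{b(i)}\bigr)\cdot r_i^{-1}\quad(i\notin S_0),\qquad\Psi(p)_i=J(\tau_i)\quad(i\in S_0).\]
For $h\in M_H$ near $1$, we have $j\circ h_i\circ g_i=f_i\circ j\circ h_{b(i)}$ near $\tau_{b(i)}$. Taking jets gives $J_h(\tau)=\Psi(J_h(\tau)_I)$. Since $M_H$ is connected and the second condition fails, one of a fixed set of defining polynomials $Q$ of $V$ has $Q\circ\Psi\not\equiv0$.

The $f_i$ satisfy modular equations of bounded level. Take the product of $T-Q\circ\Psi$ over all choices of roots $f_i$ of these equations and clear denominators. This gives a nonzero polynomial $A(p,T)$ of bounded degree, over the field $F(r)$, with $A(p,Q(\Psi(p)))\equiv0$. Here $[F(r):F]\leq2^n$. As $Q\circ\Psi\not\equiv0$, we may divide by a power of $T$ and assume that $A(p,0)\not\equiv0$. But $Q(J(\tau))=0$, so $A(J(\tau_I),0)=0$.

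Thus the points $J(\tau_{\nu,I})$ lie on hypersurfaces of bounded degree, defined over extensions of $F$ of bounded degree. By the uniform version of Corollary \ref{cor:ML}(b), this contradicts the freeness of $\bx_I$.
\end{proof}

\section{Uniformity}
In this section $\Lambda$ denotes $\gl\cdot U$ or, using (CM), the whole of $\Lambda_U$. We first bound the size of the collection in Corollary \ref{cor:ML} independently of the coefficients of $V$. The argument is a form of Scanlon's automatic uniformity \cite{Scanlon2004}, which Spence applied to quadratic points in \cite[Section 6]{Spence2017}.

\begin{propn}
There is $C=C(U,n,D)$ such that, for every nonzero complex polynomial $Q$ of degree at most $D$, the solutions $\tau\in\Lambda^n$ of $Q(J(\tau))=0$ are covered by at most $C$ orbits, under $\slz^n$, of proper $U$-special varieties.
\end{propn}
\begin{proof}
Let $M$ be the number of monomials of degree at most $D$ in $3n$ variables. Evaluating them at $M$ points gives a determinant, whose vanishing defines a hypersurface in $\C^{3nM}$. The image under $J$ of any list of $M$ solutions lies on it. By Corollary \ref{cor:ML}, there are a finite set $A\suq j(\Lambda_U)$ and an integer $N_0$, independent of $Q$, such that every such list has a \emph{coincidence}. By this we mean that one of its $nM$ $j$-coordinates lies in $A$, or that two of them are related by some $\Phi_N$ with $N\leq N_0$.

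Choose a maximal list of solutions without a coincidence. It has fewer than $M$ members, and appending any solution creates a coincidence. So every solution has a $j$-coordinate in $A$, or has two $j$-coordinates related at level at most $N_0$, or has a $j$-coordinate related at level at most $N_0$ to one of fewer than $nM$ listed numbers. These conditions give a bounded number of orbits of proper $U$-special varieties.
\end{proof}

Finally, the equations may also involve $\tau$ and $\bar\tau$. In particular they may involve the almost holomorphic function $\psi$.

\begin{cor}
Let $Q$ be a complex polynomial in $5n$ variables. Outside an $\slz$-finite collection of proper $U$-special varieties, a point $\tau\in\Lambda^n$ satisfies $Q(\tau,\bar\tau,J(\tau))=0$ only if $Q(\tau,\bar\tau,\cdot)$ is the zero polynomial.
\end{cor}
\begin{proof}
Let $F$ be generated by the coefficients of $Q$, the points of $U$ and their complex conjugates. The coefficients of $Q(\tau,\bar\tau,\cdot)$ lie in an extension of $F$ of degree at most $2^n$. Apply the uniform version of Corollary \ref{cor:ML}, with a coefficient field containing $F$.
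\end{proof}

\end{document}
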